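# One-dimensional Ising model on small-world networks: how competing dynamics shifts the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising chain on averaged adding-type and rewiring-type small-world networks. Glauber flips act with probability $p$, and energy-pumping Kawasaki exchanges act with probability $1-p$. An earlier treatment, which neglected spin correlations, found a critical temperature independent of $p$. We analyze the same master equation without any closure and show that this conclusion fails. As the density $g$ of long links tends to zero, we obtain the phase boundary, the equation of state and the relaxation law for every $0<p<1$. The critical temperature obeys $k_BT_c\sim 8J/[3\ln(1/g)]$, which is $4/3$ of the equilibrium value. For every $g>0$, a weak energy flux extends the ferromagnetic phase by an explicit amount, and the instability line of the disordered state is re-entrant in $p$.

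---

The small-world networks (SWNs) of Watts and Strogatz [1] allow a spin chain to order at positive temperature. Zhu and Zhu [2] studied spin dynamics on such networks by averaging the Hamiltonian over the long links. For the Ising chain this gives the Nagle–Kardar model [3] (see also [4]). Separately, the competition of Glauber flips [5] with Kawasaki exchanges [6] has long served to describe a magnet that touches a heat bath while absorbing energy [7]. Liu, Xiong and Zhu [8] combined the two ideas and concluded that the critical temperature does not depend on the competition probability $p$.

The later studies of competing dynamics on SWNs that we know are Monte Carlo simulations in two dimensions [9,10]. The pure Glauber case of the Nagle–Kardar model has been treated by coarse graining [11]. It is also known that distant exchanges at infinite temperature can induce mean-field order [12], and that local exchanges make domain walls branch [13]. In this paper we keep all correlations in the model of Ref. [8]. The results are Theorem 1, for few long links and every $0<p<1$, and Theorem 2, for every density of long links.

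We consider a ring of $N$ spins $\sigma_k=\pm1$. In the adding-type network (**A-SWN**) each pair receives an extra link with probability $p^A$. In the rewiring-type network (**R-SWN**) each ring link is moved with probability $p^R$. Both averaged Hamiltonians have the form

$$-\beta\mathcal H=K\sum_k\sigma_k\sigma_{k+1}+\frac{\eta}{N-1}\sum_{j<k}\sigma_j\sigma_k,\qquad \eta=\zeta Kg. \tag{1}$$

Each spin is redrawn at rate $p$ from its conditional law under $e^{-\beta\mathcal H}$. Each neighboring pair at rate $a$, and each pair at rate $\lambda/(N-1)$ with $\lambda=ag$, chooses between its present and exchanged states with weights $e^{+\beta\mathcal H}$. With $q=1-p$, the parameters of Ref. [8] are:

| | $K$ | $g$ | $\zeta$ | $a$ |
|---|---|---|---|---|
| A-SWN | $\beta J$ | $(N-1)p^A$ | 1 | $q$ |
| R-SWN | $\beta J(1-p^R)$ | $p^R/(1-p^R)$ | 2 | $q(1-p^R)$ |

The calculations below cover both networks. We always let $N\to\infty$ first, at fixed $g>0$, and we write

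$$v=\tanh K,\qquad \gamma=\tanh2K,\qquad \epsilon=1-\gamma,\qquad f_r=\mathbf 1[\sigma_0\ne\sigma_r].$$

A bond joining unequal spins is called a wall.

We first derive the evolution equations. A ring configuration, repeated periodically and shifted uniformly, defines an element $\mu$ of the compact set $\mathcal M$ of translation-invariant probability measures on $\{\pm1\}^{\mathbb Z}$. Its magnetization is $m=\mu(\sigma_0)$. Put $x_k=\sigma_k(\sigma_{k-1}+\sigma_{k+1})$, and let $\mathcal L_\mu$ be the generator with the following rates:

$$\begin{aligned}
\text{Glauber flip of }\sigma_k:&\quad \tfrac p2\left[1-\sigma_k\tanh(K\sigma_{k-1}+K\sigma_{k+1}+\eta m)\right],\\
\text{exchange of }\sigma_k\ne\sigma_{k+1}:&\quad \tfrac a2\left[1+\tfrac\gamma2\sigma_k(\sigma_{k-1}-\sigma_{k+2})\right],\\
\text{flip of }\sigma_k\text{ by distant exchange}:&\quad \tfrac\lambda2\int\mu(d\sigma')\,\mathbf 1[\sigma_0'\ne\sigma_k]\left\{1+\tanh K[x_k(\sigma)+x_0(\sigma')]\right\}.
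\end{aligned}\tag{2}$$

For a local function $f$ set $Df=\mu(\mathcal L_\mu f)$. An *observable* $\Phi$ is a smooth function of finitely many averages $\mu(f)$, and $D\Phi$ is defined by the chain rule.

On the ring, a jump changes $\Phi$ by $O(1/N)$ and the total jump rate is $O(N)$. The ring generator $L$ therefore satisfies $L\Phi=D\Phi+O(1/N)$ uniformly, and the associated martingales have variance $O(1/N)$. This has two consequences.

- The process is tight, and its limits are carried by *trajectories*, that is, paths in $\mathcal M$ along which $d\Phi/dt=D\Phi$ for all observables.
- Every limit $\Pi$ of the steady-state laws of $\mu$ is *invariant*, meaning $\langle D\Phi\rangle=0$ for all observables. Brackets denote integration over $\Pi$.

Exchanges conserve $m$. Separating the cases $\sigma_{k-1}=\sigma_{k+1}$ and $\sigma_{k-1}\neq\sigma_{k+1}$ in the Glauber rate gives, with $h=\eta m$,

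$$Dm=p\,mR,\qquad mR=-(1-B)m+A\,[1-\mu(f_2)]+\mu(f_2)\tanh h, \tag{3}$$

$$A=\frac{\sinh 2h}{\cosh4K+\cosh2h},\qquad B=\frac{\sinh4K}{\cosh4K+\cosh2h}.$$

The growth rate $R$ extends smoothly to $m=0$, where

$$R=-\epsilon+\eta\left\{1-\gamma^2[1-\mu(f_2)]\right\}\ \ge\ -\epsilon+\eta\,\mu(f_2). \tag{4}$$

For $\eta\le1$ we also have, uniformly in $K$ and $m$,

$$R=-\epsilon\,[1+O(\eta)]+\eta\,\mu(f_2)\,[1+O(\eta)]. \tag{5}$$

The critical equations of Ref. [8] are Eq. (4) with $R=0$ and $\mu(f_2)=1/2$, the value for independent spins. The dependence on $p$ lies entirely in this correlation.

Next we identify the phases. For $p>0$ the ring has a unique steady state. We call it *paramagnetic* if $m\to0$ in probability as $N\to\infty$. We call it *ferromagnetic* if $P(|m|\ge m_0)\to1$ for some $m_0>0$. The disordered state is *stable* if every trajectory with small $|m(0)|$ satisfies $|m(t)|\le C|m(0)|e^{-t/C}$; this is the test used in Ref. [8]. Let $\mathcal M_0=\{\mu:m=0\}$. The following lemma adapts the average Lyapunov function method of persistence theory [14].

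**Lemma 1.** Let $p>0$.

(a) If $\Pi$ is invariant and $\Pi(m\ne0)>0$, then $\Pi(\,\cdot\mid m\ne0)$ is invariant. Under it, $\langle\varphi(m)R\rangle=0$ for every continuous $\varphi$.

(b) If $\langle R\rangle>0$ for every invariant measure on $\mathcal M_0$, the steady state is ferromagnetic.

(c) If $\langle R\rangle<0$ for every invariant measure on $\mathcal M_0$, the disordered state is stable.

*Proof.* (a) Apply invariance to $\chi(m/\delta)\Phi$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$. The extra term $p\Phi R\,(m/\delta)\chi'(m/\delta)$ is bounded and tends to zero pointwise as $\delta\to0$. This proves the first claim. Invariance applied to functions of $m$ gives $\langle\varphi(m)mR\rangle=0$ for all $\varphi$, which proves the second.

(b) Some observable $\Phi$ satisfies $pR+D\Phi>0$ on $\mathcal M_0$. Otherwise the Hahn–Banach theorem separates the affine space $\{pR+D\Phi\}$ from the strictly positive functions on $\mathcal M_0$. The separating functional would be an invariant measure with $\langle R\rangle\le0$. By continuity, $pR+D\Phi\ge c>0$ for $|m|\le\delta$.

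Put $y=me^\Phi$, $Y=Ny^2$ and $V=\frac12\ln(Y+Y_0)$, with a constant $Y_0$ to be chosen. Since $Dy=y(pR+D\Phi)$, Taylor's formula gives

$$LV=\frac{Y}{Y+Y_0}(pR+D\Phi)+\frac\Sigma2\,\frac{Y_0-Y}{(Y+Y_0)^2}+O(N^{-1/2}).$$

Here $\Sigma$ is $N$ times the sum, over all jumps, of the rate times the squared change of $y$. It is bounded by a constant $\Sigma_+$. After decreasing $\delta$, the Glauber flips also give $\Sigma\ge\Sigma_->0$ for $|m|\le\delta$. Take $Y_0=\Sigma_+/c$. For $|m|\le\delta$ and large $N$,

$$LV\ge\frac{cY}{2(Y+Y_0)}+\frac{\Sigma_-Y_0}{2(Y+Y_0)^2}-O(N^{-1/2})\ge c'>0.$$

The steady-state mean of $LV$ is zero. Split it at $|m|=\delta'<\delta$, let $N\to\infty$, and then let $\delta'\to0$. Every limit $\Pi$ then satisfies

$$c'\,\Pi(m=0)\le-\int_{m\ne0}(pR+D\Phi)\,d\Pi=0,$$

where the equality is (a). Invariance applied to functions of $y$ also excludes mass from a fixed region $0<|y|<y_0$, because $Dy/y\ge c$ there. This proves (b).

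(c) The same separation gives $Dy/y\le-c$ near $\mathcal M_0$, and $|y|$ is comparable to $|m|$. ∎

We now examine four cases. For a measure $\Pi$ on $\mathcal M$, write $\nu=\int\mu\,d\Pi$ and $d_r=\nu(f_r)$.

**(1) Arbitrary $g>0$ and $0<p\le1$.** Since $B\le\gamma$ and $|A|\le|\tanh h|$, Eq. (3) gives $R\le\eta-\epsilon$. By Lemma 1(a), the system is paramagnetic if $\eta<\epsilon$.

On $\mathcal M_0$, each spin flips at a rate of at least $p\epsilon/2$, and it changes at a total rate of at most $2+g$. Thus $\langle Df_2\rangle=0$ implies $(p\epsilon/2)(1-d_2)\le(2+g)d_2$, so $d_2\ge p\epsilon/(6+2g)$. By Eq. (4) and Lemma 1(b), the system is ferromagnetic if $p\eta>6+2g$. Both phases therefore always occur.

**(2) Few long links: $g\to0$ at fixed $0<p<1$.** Let $\mathcal L^0$ consist of the first two moves of Eq. (2) with $K=\infty$ and $h=0$. A spin copies a random neighbor at rate $p$. An unequal pair is exchanged at rate $a$, $a/2$ or $0$, according as the exchange raises, conserves or lowers the number of walls. Constants in this case depend only on $p$ unless stated otherwise.

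*(2.a) A sum rule.* Let

$$\mathrm{maj}_k=\tfrac12(\sigma_{k-1}+\sigma_k+\sigma_{k+1}-\sigma_{k-1}\sigma_k\sigma_{k+1})$$

be the local majority. Then $\mathrm{maj}_1-\mathrm{maj}_0=-\frac12(1-\sigma_0\sigma_1)(\sigma_{-1}-\sigma_2)$. The exchange current is therefore a lattice gradient, as in the chain of Katz, Lebowitz and Spohn [15]:

$$\mathcal L^0\sigma_k=\tfrac12\Delta\phi_k,\qquad \phi_k=(p+a)\sigma_k+a\,\mathrm{maj}_k,$$

where $\Delta$ is the lattice Laplacian.

Let $\nu$ be any translation-invariant measure with $d_1<\infty$; its total mass may be infinite. Put

$$b=p+2a,\qquad \psi_r=\tfrac14\,\nu(2b-\sigma_0\phi_r-\phi_0\sigma_r).$$

The sequence $\psi_r$ is even in $r$. Since $\mathrm{maj}_k\ne\sigma_k$ only between two walls, $|\psi_r-bd_r|\le ad_1$.

Let $j$ be the mean exchange rate across a bond. The mean flip rate of a spin is $pd_1$. The product rule for $\sigma_0\sigma_r$ gives

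$$\nu(\mathcal L^0f_r)=\Delta\psi_r-(2pd_1+4j)\,\delta_{r,0}+2j\,\delta_{r,1}\qquad(r\ge0).$$

Because $f_0=0$, the equation for $r=0$ reads $\psi_1-\psi_0=pd_1+2j$. Summing the other equations eliminates $j$:

$$\sum_{s=1}^r\nu(\mathcal L^0f_s)=\psi_{r+1}-\psi_r-pd_1\qquad(r\ge1). \tag{6}$$

For $0<\kappa\le1$ let $z\in(0,1)$ solve $z+z^{-1}=2+\kappa^2$, so that $1-z=\kappa+O(\kappa^2)$. For a probability measure $\nu$, summation by parts gives

$$\begin{aligned}\sum_{r\ge1}z^r\nu(\mathcal L^0f_r)&=\kappa^2\sum_{r\ge1}z^r\psi_r-zpd_1-(1-z)\psi_1\\&=b\kappa^2\sum_{r\ge1}z^rd_r-pd_1\,[1+O(\kappa)].\end{aligned}\tag{7}$$

*(2.b) The density of walls.* Let $\Pi$ be a probability measure on $\mathcal M$ such that

$$|\langle Df\rangle|\le\omega\|f\|_\infty\ \text{ for all local }f,\qquad |\eta m|\le h_*\le1\ \text{ on its support}. \tag{8}$$

Invariant measures have $\omega=0$. The average of a trajectory over a time interval of length $T$ has $\omega=2/T$.

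We compare the rates (2) with those of $\mathcal L^0$. The neighbor exchange rates differ by $O(\epsilon)$. The Glauber rates differ by $O(\epsilon)$, plus $O(h_*)$ when $\sigma_{k-1}\ne\sigma_{k+1}$. If neither partner of a distant exchange touches a wall, the exchange is accepted with probability $\frac12(1+\tanh4K)=1-O(\epsilon)$. The third rate in Eq. (2) is therefore $\lambda(1-m\sigma_k)/2$, with mean error $O(\lambda\epsilon+\lambda d_1)$. Only boundedly many moves affect $f_r$. Hence, uniformly in $r\ge1$,

$$\nu(\mathcal L^0f_r)=2\lambda(d_r-d_\infty)+O\big(\omega+\epsilon+(g+h_*)d_1\big),\qquad d_\infty:=\tfrac12\langle1-m^2\rangle. \tag{9}$$

First take $\kappa^2=\omega+\epsilon+g+h_*$ in Eq. (7). This gives

$$d_1\le C\sqrt{\omega+\epsilon+g+h_*}, \tag{10}$$

a bound that is trivial when $\kappa$ is not small. Now suppose that

$$g\to0,\qquad \omega+\epsilon=o(g),\qquad h_*=o(\sqrt g), \tag{11}$$

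and take $b\kappa^2=2\lambda$. The unknown sums $\sum z^rd_r$ cancel between Eqs. (7) and (9), leaving

$$p\,d_1=\sqrt{2b\lambda}\;d_\infty+o(\sqrt g). \tag{12}$$

*(2.c) The structure of one interface.* Equation (5) requires $d_2$, so we need the ratio $d_2/d_1$. Set $a=q$, its limiting value on both networks; then $b=2-p$.

Consider configurations with a finite odd number of walls, modulo translation and spin reversal. On them $\mathcal L^0$ defines a countable Markov chain, the *interface chain*. Let $n_r$ count the pairs of opposite spins at distance $r$. For exchange rates that do not depend on the neighbors, positive recurrence of such chains was proved in Refs. [16,17]. We need a classification of invariant measures for our rates.

**Lemma 2.** Let $\hat\nu\ne0$ be a translation-invariant measure on the nonconstant configurations, with $\hat\nu(f_1)<\infty$. Suppose that $\hat\nu(\mathcal L^0f)=0$ for every local $f$ vanishing on both constant configurations. Then the interface chain has a unique stationary law $\pi$, and $\pi(n_1)=b/p$. Moreover $\hat\nu(f_r)=Z\,\pi(n_r)$ for all $r$, with a constant $Z$.

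*Proof.* Restrict $\hat\nu$ to configurations whose rightmost wall is the bond $(0,1)$. By translation invariance, the integral of $n_1$ over this set is at most $\hat\nu(f_1)$. In particular, almost every configuration with a rightmost wall has finitely many walls. Let $\pi_0$ be the part of this restriction with $n_1$ odd, and let $\nu_{\rm odd}$ be the sum of its translates.

Fix a configuration $\xi$ with $n_1$ odd, and let $f$ be the indicator that $\sigma=\xi$ on $[-n,n]$. On $\{f=1\}$ the rate of changing this window is bounded uniformly in $n$, because moves occur only near walls. These sets have finite measure and decrease to $\{\xi\}$. The loss term in $\hat\nu(\mathcal L^0f)=0$ therefore converges to the flow out of $\xi$. By Fatou's lemma, the flow into $\xi$ is at most the flow out.

Sum this inequality over one representative of each translation class. Both sides become the total jump rate under $\pi_0$, which is at most $C\pi_0(n_1)<\infty$. So equality holds for every $\xi$, and $\pi_0$ is stationary for the interface chain.

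A jump changes $n_r$ by at most $4$. Truncating $n_r$ and using dominated convergence gives $\nu_{\rm odd}(\mathcal L^0f_r)=\pi_0(\mathcal L^0n_r)=0$. Hence $\nu'=\hat\nu-\nu_{\rm odd}$ also annihilates every $\mathcal L^0f_r$, and Eq. (6) yields

$$\lim_{r\to\infty}\nu'(f_r)/r=(p/b)\,\nu'(f_1). \tag{13}$$

Now decompose the event $\{\sigma_0\ne\sigma_r\}$ according to its last wall:

$$\nu'(f_r)=\sum_{k=1}^r\nu'(E_{k,r-k}).$$

Here $E_{k,l}$ requires a wall at $(0,1)$, no wall on the next $l$ bonds, and an odd number of walls on the $k$ bonds ending with $(0,1)$. Under $\nu'$, a configuration with a rightmost wall has a finite even number of walls. Dominated convergence therefore gives $\nu'(E_{k,l})\to0$ as $k,l\to\infty$. The left side of Eq. (13) vanishes, so $\nu'=0$.

Thus $\pi_0\ne0$, and we normalize it to obtain $\pi$. This law is unique because every state leads to the single wall. Finally, $n_r/r\to1$ and $n_r/r\le n_1$, so Eq. (13) for $\nu_{\rm odd}$ gives $\pi(n_1)=b/p$. ∎

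Under conditions (11), Eq. (12) bounds $d_1/\sqrt g$. Hence $\nu/\sqrt g$ has vaguely convergent subsequences on the nonconstant configurations. For each local $f$,

$$|\nu(\mathcal L^0f)|\le C_f(\omega+\epsilon+g+h_*)=o(\sqrt g),$$

so every nonzero limit satisfies Lemma 2. Nonzero limits do occur: average a trajectory with $m\equiv0$ over a long time, with $K$ large, so that $d_\infty=1/2$. Thus $\pi$ exists, and we define

$$\theta(p)=\tfrac p2\,\pi(n_2).$$

Lemma 2 gives $d_2=(2\theta/b)\,d_1+o(\sqrt g)$. Together with Eq. (12), this shows that along every sequence satisfying (8) and (11),

$$d_2=\bar d\,\big[\langle1-m^2\rangle+o(1)\big],\qquad \bar d=\frac{\theta(p)}p\sqrt{\frac{2qg}{2-p}}. \tag{14}$$

We can bound $\theta$ explicitly. Let $n_{11}$ count adjacent pairs of walls and let $n_{010}$ count isolated walls. Then

$$n_2=2n_1-2n_{11},\qquad n_{010}+n_{11}\le n_1\le n_{010}+2n_{11}.$$

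Stationarity of $n_1$ gives $p\,\pi(n_{11})=q\,\pi(n_{010})$. It follows that $q/b\le\pi(n_{11})/\pi(n_1)\le q$, and therefore

$$1-(1-p)^2\le\theta(p)\le1. \tag{15}$$

*(2.d) The phase diagram.* Define

$$u=\Lambda(p)\,Kg^{3/2}e^{4K},\qquad \Lambda(p)=\frac{\zeta\,\theta(p)}p\sqrt{\frac{1-p}{2(2-p)}}. \tag{16}$$

Then $u$ increases from $0$ to $\infty$ with $K$, and $\eta\bar d/\epsilon=u(1+e^{-4K})$.

**Theorem 1.** Fix $0<p<1$.

(a) For each $\delta>0$ and all sufficiently small $g$, the steady state is paramagnetic for every $K$ with $u\le1-\delta$, and ferromagnetic for every $K$ with $u\ge1+\delta$.

(b) If $g\to0$ with $u\to u_0\in(1,\infty)$, the steady-state law of $m$ converges to equal masses at $\pm\sqrt{1-1/u_0}$.

(c) Let $g\to0$ with $u\to u_0\in(0,\infty)$. Start from any configurations whose magnetizations tend to $M_0$. Then $m(\tau/(p\epsilon))$ converges in probability, uniformly for bounded $\tau$, to the solution of

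$$\frac{dM}{d\tau}=M\left[u_0(1-M^2)-1\right],\qquad M(0)=M_0. \tag{17}$$

*Proof.* (a) Take a sequence $g\to0$ with $u\le1-\delta$. Then $K=O(\ln(1/g))$ and $\eta=O(g\ln(1/g))$. Suppose that limiting steady states give positive mass to $m\ne0$, and condition on this event. Lemma 1(a) and Eq. (5) give $\epsilon=\eta d_2[1+o(1)]$. In particular $\epsilon=O(\eta)$. Since $d_2\le2d_1$, Eq. (10) improves this to

$$\epsilon=O\big(\eta\sqrt{g+\eta}\,\big)=o(g).$$

Conditions (11) now hold with $h_*=\eta$. Equation (14) gives $\epsilon\le\eta\bar d[1+o(1)]$, that is, $u\ge1-o(1)$. This is a contradiction.

If instead $u\ge1+\delta$, then $\epsilon\le\min(CKg^{3/2},2e^{-4K})=o(g)$, uniformly in $K$. Invariant measures on $\mathcal M_0$ have $\omega=h_*=0$. By Eqs. (4) and (14), they satisfy $\langle R\rangle\ge-\epsilon+\eta\bar d[1+o(1)]>0$, and Lemma 1(b) applies.

(b) By (a), every limiting steady state $\Pi$ has $m\ne0$ almost surely. Since $\langle R\rangle=0$ and $R\ge-2\epsilon$, we have $\langle|R|\rangle\le4\epsilon$. For a smooth $\varphi>0$, invariance applied to $\varphi(m)\mu(f)$ gives

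$$\langle\varphi\,Df\rangle=-p\,\langle m\varphi' R\,\mu(f)\rangle.$$

The normalized measure proportional to $\varphi(m)\Pi$ therefore satisfies (8) with $\omega\le C_\varphi\epsilon=o(g)$. Apply Eq. (14) to it and use $\langle\varphi R\rangle=0$. The result is

$$\big\langle\varphi(m)\,[u_0(1-m^2)-1]\big\rangle\to0.$$

As $\varphi$ is arbitrary, every limit law of $m$ is carried by $m^2=1-1/u_0$. Spin reversal makes the two masses equal.

(c) Average any trajectory over a window of length $T=g^{-5/4}$. Then conditions (11) hold and $\epsilon T\to0$. By Eqs. (3), (5) and (14), $m$ varies by $O(\epsilon T)$ within the window. Its increment is

$$p\epsilon T\left\{m\,[u_0(1-m^2)-1]+o(1)\right\}.$$

The error is uniform over trajectories and windows, because Eq. (14) holds along every sequence. This is a consistent Euler scheme for Eq. (17), and Gronwall's inequality completes the proof. ∎

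Solving $u=1$ locates the transition:

$$K_c=\frac38\ln\frac1g-\frac14\ln\left(\frac38\Lambda(p)\ln\frac1g\right)+o(1). \tag{18}$$

**(3) Weak energy flux: $p\to1$ at fixed $g>0$.** Let $\Pi$ be invariant on $\mathcal M_0$, and put $C_r=\nu(\sigma_0\sigma_r)$ and $e_r=C_r-v^r$. Equation (4) becomes

$$\langle R\rangle=\frac{1-v^2}{1+v^2}\left(\eta-e^{-2K}\right)-\frac\eta2\gamma^2e_2. \tag{19}$$

Let $aS_r$ be the contribution of the two exchange moves to $\langle D(\sigma_0\sigma_r)\rangle$. The $S_r$ are uniformly bounded, and

$$p\,[\gamma(e_{r-1}+e_{r+1})-2e_r]+aS_r=0\quad(r\ge1),\qquad e_0=0.$$

Multiply by $v^r$ and sum, using $\gamma(v+v^{-1})=2$. This gives $p\gamma e_1=a\sum_{r\ge1}v^rS_r$. The equation for $r=1$ then yields

$$p\gamma^2e_2=a\Big(2\sum_{r\ge1}v^rS_r-\gamma S_1\Big). \tag{20}$$

Let $q\to0$ with $K$ bounded. Every limit of $\nu$ is stationary for the zero-field Glauber chain. Its moment equations express each spin product as $\gamma<1$ times an average of spin products, so they have only one bounded solution, the Gibbs state. That state is ergodic, so the limit of $\Pi$ is concentrated on it. We may therefore evaluate $S_r$ in the Gibbs state, with an error $o(1)$.

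In the Gibbs state, a redistribution with weights $e^{+\beta\mathcal H}$ interchanges the conditional probabilities of the two states of the pair. It acts on the measure exactly as an unconditional swap. Hence

$$S_1\to-2v(1-v)-2gv,\qquad S_r\to2(1-v)^2v^{r-1}-2gv^r\quad(r\ge2).$$

Summing the geometric series in Eq. (20) and substituting in Eq. (19), we find

$$\langle R\rangle=\frac{1-v^2}{1+v^2}\left\{\eta-e^{-2K}+a\eta\,\frac{2v^3[2gv-(1-v)^3]}{(1-v^2)^2}\right\}+o(q). \tag{21}$$

By compactness, the error is uniform in $\Pi$ and in bounded $K$.

At $p=1$ this vanishes at the known equilibrium critical point $K_0$ [3], given by $\zeta gK_0e^{2K_0}=1$. Expanding about $K_0$, with $v_0=\tanh K_0$, shows that the zero moves to $K_0-\alpha a+o(q)$, where

$$\alpha=\frac{2K_0v_0^3\,[2gv_0-(1-v_0)^3]}{(1+2K_0)(1-v_0^2)^2}. \tag{22}$$

This coefficient is always positive. Indeed, $\zeta\le2$ and $v_0/K_0>1-v_0^2$, so

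$$2gv_0\ge\frac{v_0(1-v_0)}{K_0(1+v_0)}>(1-v_0)^2>(1-v_0)^3.$$

**(4) Strong energy flux: $p\to0$ at fixed $g$ and $K$.** Limits of invariant measures on $\mathcal M_0$ are invariant for $p=0$. We show that any such limit $\Pi$ is concentrated on the zero-field Gibbs state with coupling $-K$. The argument is Holley's entropy method [18], applied to two copies of a block.

Let $\mu(\xi)$ be the probability of a pattern $\xi$ on the sites $1,\dots,n$. Let $w(\xi)\propto\exp(-K\sum\xi_k\xi_{k+1})$ be normalized, and put $F=\mu/w$. For $0<\delta\le1$ consider the observable

$$\Phi=\sum_\xi w\,(F+\delta)\ln(F+\delta).$$

Then $D\Phi=\mu(\mathcal L_\mu\ln(F+\delta))$, with $F$ regarded as a fixed local function. There are three kinds of moves.

Six moves involve site $1$ or site $n$. Each acts on patterns by a fixed involution $\xi\mapsto\xi^*$ that changes $w$ by a bounded factor. Since $\ln y\le y$, each contributes at most $C\sum_\xi w(\xi)[F(\xi^*)+\delta]\le C'$, uniformly in $n$ and $\delta$.

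The remaining neighbor exchanges are reversible for $w$, so their contribution is nonpositive.

For the remaining distant exchanges, let $\xi^k$ be $\xi$ flipped at $k$. For $2\le k,l\le n-1$ define

$$W_{kl}(\xi,\xi')=\tfrac12\mu(\xi)\mu(\xi')\,\mathbf 1[\xi_k\ne\xi'_l]\left\{1+\tanh K[x_k(\xi)+x_l(\xi')]\right\},$$

and set $W_{kl}^*(\xi,\xi')=W_{kl}(\xi^k,\xi'^{\,l})$. By translation invariance and symmetrization, these moves contribute

$$\frac{\lambda}{2(n-2)}\sum_{k,l}\sum_{\xi,\xi'}W_{kl}\ln y,\qquad y=\frac{[F(\xi^k)+\delta][F(\xi'^{\,l})+\delta]}{[F(\xi)+\delta][F(\xi')+\delta]}.$$

Detailed balance for $w\otimes w$ gives $y\to W^*_{kl}/W_{kl}$ as $\delta\to0$, wherever $W_{kl}>0$. Now use $\ln y\le2(\sqrt y-1)$, bounded convergence, $\sum W_{kl}=\sum W^*_{kl}$ and $\langle D\Phi\rangle=0$. We obtain

$$\sum_{k,l}\langle I_{kl}\rangle\le Cn,\qquad I_{kl}=\sum_{\xi,\xi'}\left(\sqrt{W_{kl}}-\sqrt{W_{kl}^*}\right)^2.$$

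By the Cauchy–Schwarz inequality, $I_{kl}$ can only decrease when we pass to the marginals on windows of radius $s\ge1$ around $k$ and $l$. The resulting quantity $I^{(s)}$ does not depend on $k$ and $l$. Thus $(n-2s)^2\langle I^{(s)}\rangle\le Cn$, and letting $n\to\infty$ gives $I^{(s)}=0$ almost surely, for every $s$.

Put $\tilde\mu(\xi)=\mu(\xi)e^{Kx_0(\xi)}$. The vanishing of $I^{(s)}$ says that

$$\tilde\mu(\xi)\,\tilde\mu(\xi')=\tilde\mu(\xi^0)\,\tilde\mu(\xi'^{\,0})\qquad\text{whenever }\xi_0=+1,\ \xi'_0=-1.$$

Summing over $\xi'$ shows that $\tilde\mu(\xi)$ is a fixed positive multiple of $\tilde\mu(\xi^0)$. These are the Gibbs conditional probabilities of the chain with coupling $-K$ in a uniform field. This chain has a unique Gibbs state, and $m=0$ forces the field to vanish.

Consequently $C_2\to(-v)^2=v^2$ as $p\to0$, so $e_2\to0$ in Eq. (19). Combining cases (1), (3) and (4) with Lemma 1 proves the following. In part (b), unbounded $K$ is covered by case (1).

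**Theorem 2.** Fix any $g>0$.

(a) For every $0<p\le1$, the steady state is paramagnetic if $\eta<\epsilon$ and ferromagnetic if $p\eta>6+2g$.

(b) Let $\alpha>0$ be given by Eq. (22). For each $\delta>0$ and all $p<1$ close enough to $1$, the steady state is ferromagnetic for $K\ge K_0-(\alpha-\delta)a$. The disordered state is stable for $K\le K_0-(\alpha+\delta)a$.

(c) For fixed $K\ne K_0$ and all sufficiently small $p>0$, the steady state is ferromagnetic if $K>K_0$. The disordered state is stable if $K<K_0$.

In particular, take a temperature slightly above the equilibrium critical temperature. The disordered state is then stable for $p$ near $0$ and for $p$ near $1$, while the steady state is ferromagnetic at some intermediate $p$. This applies to both examples plotted in Ref. [8], namely $p^A\sim1/N$ and $p^R=0.1$.

In the original variables, the phase boundary of Theorem 1 on the A-SWN is

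$$\frac{\theta(p)}p\sqrt{\frac{1-p}{2(2-p)}}\;\beta_cJ\,(Np^A)^{3/2}e^{4\beta_cJ}=1+o(1).$$

On the R-SWN it is

$$\frac{\theta(p)}p\sqrt{\frac{2(1-p)}{2-p}}\;\beta_cJ\,(p^R)^{3/2}e^{4\beta_cJ}=1+o(1).$$

To summarize, the critical temperature of the Ising chain on averaged SWNs depends on the competition probability. As $g\to0$, the quantity $(k_BT_c/J)\ln(1/g)$ tends to $2$ in equilibrium and to $8/3$ for every $0<p<1$. The approximation of Ref. [8] gives $4$ in both cases.

The mechanism can be read from Eq. (5). Thermal flips inside domains destroy magnetization at a rate of order $e^{-4K}$. The long links restore it by pushing walls, at a rate of order $Kg$ times the wall density. Distant exchanges create walls at no cost in magnetization, and they raise the wall density from order $e^{-2K}$ to order $\sqrt g$. The balance becomes $e^{-4K}\sim Kg^{3/2}$. A process that favors antiparallel spins thus strengthens ferromagnetic order.

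The results have three limitations. First, like Ref. [8], they concern the averaged network and not a fixed random graph. Second, stability in Theorem 2(b,c) is a local property and does not exclude a coexisting ordered state. Third, we have not proved that antiferromagnetic order is absent for all parameters. On an even ring the staggered magnetization is at most the wall density, so by Eq. (12) its steady-state mean absolute value is $O(\sqrt g)$ throughout the critical region of Theorem 1.

---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] J.-Y. Zhu and H. Zhu, arXiv:cond-mat/0212542.

[3] J. F. Nagle, Phys. Rev. A **2**, 2124 (1970); M. Kardar, Phys. Rev. B **28**, 244 (1983).

[4] M. B. Hastings, arXiv:cond-mat/0304530.

[5] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[6] K. Kawasaki, Phys. Rev. **145**, 224 (1966).

[7] T. Tomé and M. J. de Oliveira, Phys. Rev. A **40**, 6643 (1989).

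[8] W. Liu, W.-Y. Xiong and J.-Y. Zhu, arXiv:cond-mat/0505340.

[9] W. Liu, Z. Yan and G. Zhou, Open Phys. **17**, 1 (2019).

[10] R. A. Dumer and M. Godoy, arXiv:2210.09174.

[11] J.-F. de Kemmeter, S. Ruffo and S. Gherardini, arXiv:2511.07207.

[12] M. Droz, Z. Rácz and P. Tartaglia, Phys. Rev. A **41**, 6621 (1990).

[13] N. Menyhárd and G. Ódor, arXiv:cond-mat/9504061.

[14] M. Benaïm, *Stochastic persistence*, arXiv:1806.08450.

[15] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

[16] V. Belitsky, P. A. Ferrari, M. V. Menshikov and S. Yu. Popov, Bernoulli **7**, 119 (2001).

[17] A. Sturm and J. M. Swart, arXiv:0706.4405.

[18] R. Holley, Commun. Math. Phys. **23**, 87 (1971).
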